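# Triangular contrast as a conserved quantity in time-of-flight expansion from hexagonal optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scattering during time-of-flight can create a triangular contrast between the Bragg peaks of a gas released from a honeycomb lattice. We determine, within Gross–Pitaevskii theory, which combinations of peak populations survive it. The peaks fall into three classes, and resonant four-wave mixing conserves the total population of each class to all orders in the interaction. Apart from atom numbers, momentum and energy, no other linear combination is conserved. A relative kick of one third of a reciprocal lattice vector extends the protection to each component of a mixture, without removing atoms or changing scattering lengths. For large clouds we prove that these laws govern the image at arbitrarily long expansion times, provided the peak amplitudes do not blow up. We exclude blow-up for any interaction in a sufficiently shallow lattice, and for any depth at sufficiently weak interaction. For an extended lattice the laws need no such proviso. For shallow lattices we also obtain the scattering-induced contrast of an unkicked mixture in closed form.

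## I. Introduction

Bosons in optical lattices are studied mostly through time-of-flight images [1]. A superfluid produces sharp Bragg peaks, whose weights are read as its momentum distribution. In hexagonal lattices, an imbalance between the two triangles of first-order peaks is of special interest, because the momentum distribution of a real order parameter has none. Such a triangular contrast was observed in a binary mixture and attributed to a twisted superfluid [2].

Interactions during the expansion complicate this reading. Estimates based on atoms leaving the same site give small corrections [3,4]. The overlapping Bragg clouds, however, undergo four-wave mixing [5,6], which in a mixture is resonant even for collinear momenta [7]. Both forms of mixing have recently been measured with tunable interactions [8].

Weinberg *et al.* [9] showed, by experiment and by a seven-mode simulation, that scattering generates a triangular contrast after release from a state-dependent honeycomb lattice. Thomas *et al.* [10] proposed the same explanation. Reference [9] recommends removing one component or switching off the interaction. Its simulations also show a smaller contrast for a single component, which leaves open how far removal can be trusted.

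In this paper we identify exactly what the expansion preserves, and show how to preserve it for every component at once. Section II sets up the model. Section III contains the conservation law and its error bounds. Section IV computes the induced contrast, and Sec. V applies the results to the twisted superfluid. The longer proofs are in the appendices.

Our starting point is the coupled-envelope description [6,7]. Carles, Dumas and Sparber [11] justified it for one component on finite time intervals, whereas an image requires control at arbitrarily late times. Extra invariants of binary collisions are familiar from discrete kinetic theory: in the six-velocity hexagonal lattice gas, head-on collisions preserve the population difference of opposite directions [12]. To our knowledge, the law for all diffraction orders, its use for matter waves and the kick protocol are new.

## II. Hexagonal lattice and expansion dynamics

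The reciprocal lattice $\Lambda$ lies in the $xy$-plane and is generated by three vectors $b_1,b_2,b_3$ of length $b$ that sum to zero. This covers honeycomb, triangular and kagome lattices. We assume no lattice along $z$.

We measure wave vectors in units of $b$, lengths in units of the cloud radius $R$, and times in units of $MR/\hbar b=t_{\rm sep}/2$, where $t_{\rm sep}$ is the separation time of Ref. [9]. Finitely many components of equal mass $M$ then expand according to

$$
i\partial_t\Psi_\alpha=-\frac{\epsilon}{2}\Delta\Psi_\alpha+\sum_\beta\gamma_{\alpha\beta}|\Psi_\beta|^2\Psi_\alpha ,\qquad x\in\mathbb R^3 . \tag{1}
$$

Here $\epsilon=1/bR$ and $0\le\gamma_{\alpha\beta}=\gamma_{\beta\alpha}\le\gamma$. If $\mu$ is the mean-field energy and $E_R=\hbar^2b^2/6M$ the recoil energy, then $\gamma=\mu t_{\rm sep}/2\hbar$ and $\epsilon\gamma=\mu/6E_R$. The separation time and shallow trap of Ref. [9] give $\epsilon\approx6\times10^{-3}$ and $\gamma\approx2$. We therefore treat $\epsilon$ as small but do not expand in $\gamma$.

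At release, component $\alpha$ may receive an instantaneous kick

$$
q_\alpha=\sigma_\alpha b_1/3,\qquad \sigma_\alpha\in\{-1,0,1\}.
$$

Ordinary time-of-flight has all $\sigma_\alpha=0$. Writing $k=K+q_\alpha$, the initial state is

$$
\Psi_\alpha(0,x)=\sum_{K\in\Lambda}c_{\alpha K}(x)\,e^{ik\cdot x/\epsilon}. \tag{2}
$$

With $w_K=(1+|K|)^2$, we assume

$$
|c_{\alpha K}(x)|\le m^0_{\alpha K}e^{-|x|^2},\qquad \sum_{\alpha,K}w_K\big(m^0_{\alpha K}+\|c_{\alpha K}\|_{H^2}\big)<\infty . \tag{3}
$$

The envelopes are otherwise arbitrary. A Thomas–Fermi profile qualifies once its edge is smoothed.

The interaction couples quadruples $(\beta,K_1),(\beta,K_2),(\alpha,K_3),(\alpha,K_4)$ with a common momentum transfer $G=K_1-K_2=K_4-K_3$. Their energy mismatch is

$$
\Omega=\tfrac12\big(|k_1|^2-|k_2|^2+|k_3|^2-|k_4|^2\big)=G\cdot(k_2-k_3). \tag{4}
$$

Keeping the resonant quadruples gives the amplitude equations

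$$
i(\partial_t+k_4\cdot\nabla)\,a_{\alpha K_4}=\sum_{\Omega=0}\gamma_{\alpha\beta}\,a_{\beta K_1}\bar a_{\beta K_2}a_{\alpha K_3},\qquad a_{\alpha K}(0)=c_{\alpha K}. \tag{5}
$$

They have a unique solution for as long as $\sum w_K\|a_{\alpha K}\|_\infty$ stays finite (Appendix B). We call a divergence of this sum at a finite time blow-up.

The peak populations are $N_{\alpha K}(t)=\int|a_{\alpha K}|^2$, and the values $N_{\alpha K}(0)$ are the Bragg weights in the lattice. An image instead records

$$
N^{\rm im}_{\alpha K}(t)=\int_{|x/t-k|<1/8}|\Psi_\alpha(t,x)|^2\,d^3x ,
$$

where $\Psi$ solves the full Eq. (1).

## III. Quantities that survive scattering in time-of-flight

For $K=nb_1+mb_2$, let the class $\chi(K)\in\{-1,0,1\}$ be $n+m$ modulo 3. Thus $\chi(\pm b_i)=\pm1$. For any two lattice vectors,

$$
2K\cdot K'=2nn'+2mm'-nm'-mn'\equiv-\chi(K)\chi(K')\pmod 3. \tag{6}
$$

We group the components by their kick and define

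$$
P_{\sigma j}=\sum_{\alpha:\,\sigma_\alpha=\sigma}\ \sum_{K:\,\chi(K)=j}N_{\alpha K},\qquad \mathcal T_\sigma=P_{\sigma,1}-P_{\sigma,-1}. \tag{7}
$$

We call $\mathcal T_\sigma$ the complete triangular contrast. It begins with the usual first-order imbalance. Peaks at distance $\sqrt3$ have weight zero, and peaks at distance 2 enter with reversed sign:

$$
\mathcal T=\sum_i(N_{b_i}-N_{-b_i})-\sum_i(N_{2b_i}-N_{-2b_i})+\dots
$$

**Theorem 1.**

(a) Equation (5) conserves every $P_{\sigma j}$, for all couplings and initial states.

(b) Suppose there is no kick and all $\gamma_{\alpha\beta}>0$. A sum $\sum F_\alpha(K)N_{\alpha K}$, with $F$ of at most quadratic growth, is conserved for all initial states if and only if

$$
F_\alpha(K)=e_\alpha+e'\cdot K+e''|K|^2+f(\chi(K))
$$

for some constants $e_\alpha,e',e''$ and some function $f$.

The mechanism is arithmetic. Equation (4) gives

$$
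6\Omega=3\,[2G\cdot(K_2-K_3)]+(\sigma_\beta-\sigma_\alpha)\,[2G\cdot b_1], \tag{8}
$$

and both brackets are integers. Consider a resonant quadruple.

- If $\chi(G)=0$, neither atom changes its class.
- If $\chi(G)\neq0$, reducing Eq. (8) modulo 3 with Eq. (6) forces $\sigma_\alpha=\sigma_\beta$. Then $G\cdot(K_2-K_3)=0$, so Eq. (6) gives $\chi(K_2)=\chi(K_3)$ and hence $\chi(K_1)=\chi(K_4)$. The two atoms belong to the same group and exchange their classes.

In both cases all $P_{\sigma j}$ are unchanged. Appendix A completes the proof. Equation (8) also shows that every process that could change a $P_{\sigma j}$ has $|\Omega|\ge1/6$, which is a detuning of at least one recoil energy.

Without a kick, the components can exchange contrast but cannot create any in total. By part (b), the total $\mathcal T$ is, up to a factor, the only conserved combination with bounded, inversion-odd weights. With distinct kicks, each of up to three components keeps its own contrast.

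We now pass to the image. Let $P^{\rm im}_{\sigma j}$ be the sum (7) formed from $N^{\rm im}_{\alpha K}$.

**Theorem 2.**

(a) If the solution of Eq. (5) does not blow up, there is a constant $C$ such that for every $T\ge1$

$$
\limsup_{\epsilon\to0}\ \sup_{t\ge T}\big|P^{\rm im}_{\sigma j}(t)-P_{\sigma j}(0)\big|\le C/T .
$$

(b) Suppose that for all $t\ge0$

$$
|a_{\alpha K}(t,x)|\le m_{\alpha K}e^{-|x-tk|^2},\qquad \sum_{\alpha,K}w_Km_{\alpha K}<\infty. \tag{9}
$$

Then the limits $N_{\alpha K}(\infty)$ exist. For every $\delta>0$, all small $\epsilon$ and all $t\ge C\sqrt{\ln(1/\epsilon)}$,

$$
\sum_{\alpha,K}\big|N^{\rm im}_{\alpha K}(t)-N_{\alpha K}(\infty)\big|\le C_\delta\,\epsilon^{1-\delta},
\qquad
\big|P^{\rm im}_{\sigma j}(t)-P_{\sigma j}(0)\big|\le C_\delta\,\epsilon^{1-\delta}. \tag{10}
$$

The constants do not depend on $t$ or $\epsilon$. The estimate therefore includes the late stage in which each cloud expands under its own mean field. The first bound accounts for all atoms, so any larger disjoint counting windows give the same result. The proof is in Appendix C.

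The next theorem gives cases in which no hypothesis on the dynamics is needed. Put

$$
A_0=\sum_{\alpha,K}w_Km^0_{\alpha K},\qquad \eta_0=\sum_{\alpha,\,K\ne0}w_Km^0_{\alpha K}.
$$

The second sum measures the side peaks and is small in a shallow lattice.

**Theorem 3.**

(a) The bound (9), and hence Eq. (10), holds whenever

$$
200\,\gamma A_0\eta_0\,e^{24\gamma A_0^2}\le1. \tag{11}
$$

(b) Consider an infinitely extended lattice, with constant $c_{\alpha K}$ and $\epsilon\gamma\le1$. The class populations per unit cell of the exact solution of Eq. (1) satisfy

$$
|P_{\sigma j}(t)-P_{\sigma j}(0)|\le C\,\epsilon\gamma\,(1+\gamma t)\qquad\text{for all }t\ge0. \tag{12}
$$

For a given number of components, $C$ depends only on the initial atom number and kinetic energy per cell.

Part (a) covers any interaction strength in a sufficiently shallow lattice, and any depth at sufficiently weak interaction. Part (b) holds at any depth. It shows that the class populations persist for times short compared with $\hbar E_R/\mu^2$, although four-wave mixing acts already on the scale $\hbar/\mu$. The proofs are in Appendices B and D.

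These results settle the status of the removal protocol under the stated hypotheses. The remaining component still undergoes four-wave mixing, but its complete contrast changes only by a correction that vanishes with $\epsilon$. As we show next, the corresponding change in an unkicked mixture remains finite.

## IV. Induced contrast in a shallow lattice

Consider an unkicked 1:1 mixture with all couplings equal to $\gamma$, a good approximation for $^{87}$Rb. Let $c_{\alpha K}(x)=d_{\alpha K}\sqrt{n(x)}$, with $d_{1,0}=d_{2,0}=1/\sqrt2$ and $N=\int n$. Describe each side peak by

$$
s_0=|d_{1K}|^2+|d_{2K}|^2,\qquad s_z=|d_{1K}|^2-|d_{2K}|^2,\qquad s_y=2\,{\rm Im}(\bar d_{1K}d_{2K}).
$$

As an atom leaves the central cloud, its pseudospin precesses about that of the cloud. This is the identical-spin rotation of Lhuillier and Laloë [13]. For a full passage along a line parallel to $K$, with transverse position $x_\perp$ and arc length $l$, the angle is

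$$
\Theta(x_\perp)=\frac{\gamma}{|K|}\int n\,dl .
$$

**Theorem 4.** Fix $\gamma>0$ and $n$. As $\eta_0\to0$, for each $K\ne0$,

$$
\begin{aligned}
N_{1K}(\infty)+N_{2K}(\infty)&=Ns_0+O(\eta_0^3),\\
N_{1K}(\infty)-N_{2K}(\infty)&=N(\mathcal C_Ks_z+\mathcal S_Ks_y)+O(\eta_0^3),
\end{aligned} \tag{13}
$$

where

$$
\mathcal C_K=\frac{|K|}{\gamma N}\int\sin\Theta\,d^2x_\perp,\qquad
\mathcal S_K=\frac{|K|}{\gamma N}\int(1-\cos\Theta)\,d^2x_\perp . \tag{14}
$$

The proof is in Appendix D. Both factors are even in $K$, and $\mathcal S_K>0$ for every interaction strength and cloud shape.

For the potential of Ref. [9], first-order perturbation theory in the depth $V_0$ gives

$$
d_{\alpha,\pm b_i}=-\frac{V_0}{3\sqrt2E_R}(1\pm i\kappa_\alpha),\qquad \kappa_\alpha\approx0.113\,(-1)^Fm_F ,
$$

for the hyperfine state $|F,m_F\rangle$. To leading order in $V_0$, Eq. (13) then yields

$$
\frac{N_{1,b_i}-N_{1,-b_i}}{N_{1,b_i}+N_{1,-b_i}}
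=\frac{2(\kappa_2-\kappa_1)\,\mathcal S_{b_i}}{2+\kappa_1^2+\kappa_2^2+(\kappa_1^2-\kappa_2^2)\,\mathcal C_{b_i}} . \tag{15}
$$

Exchanging the indices gives the second component. The two contrasts are opposite in sign, and their orientation is fixed by $\kappa_2-\kappa_1$ alone. They vanish for the pair $|1,0\rangle,|2,0\rangle$. All three features were observed in Ref. [9].

For a Thomas–Fermi profile, taken as a limit of smooth ones, Eq. (14) depends only on the angle $\Theta_0$ along the central line:

$$
\mathcal C+i\mathcal S=\frac{5}{2i\Theta_0}\int_0^1\big(e^{i\Theta_0s^{3/2}}-1\big)\,ds .
$$

At large $\Theta_0$ one has $\mathcal S\simeq5/(2\Theta_0)$ and $\mathcal C=O(\Theta_0^{-5/3})$. The induced contrast is therefore largest at intermediate interaction strength.

## V. Twisted superfluid phase

In a twisted superfluid the order parameter acquires a phase $\vartheta$ between the two honeycomb sublattices, with opposite signs for the two components [2,14]. Its amplitudes $d_{\alpha K}$ can be chosen real, so $s_y=0$, and $s_z$ is odd in $K$. For a real spin-density wave, $s_y$ is odd and $s_z$ is even.

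In the regime of Eq. (13), the expansion thus multiplies a true twist signal by $\mathcal C_K$ and converts a spin-density wave into a false one with weight $\mathcal S_K$. The kick removes both effects from the complete contrast.

The protected quantities also have a direct meaning. The vector $D=-4\pi b_1/3$ joins neighboring honeycomb sites and satisfies $e^{iK\cdot D}=e^{2\pi i\chi(K)/3}$. For a component that forms its own group, Eq. (2) gives, before the kick,

$$
\sum_je^{2\pi ij/3}P_{\sigma_\alpha j}(0)=\int\bar\Psi_\alpha(x)\,\Psi_\alpha(x+\epsilon D)\,d^3x+O(\epsilon). \tag{16}
$$

The image therefore retains the complex nearest-neighbor coherence. Its imaginary part is $\sqrt3\,\mathcal T/2$ and vanishes for every real order parameter. For tightly bound orbitals its argument is $\vartheta$, since the translation maps the first sublattice onto the second and the second onto the empty hexagon centers.

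Both components stay in the image, so their opposite twists can be compared in one shot. This matters for an order whose sign is chosen spontaneously.

Only the relative kick is relevant. For the pair $|1,-1\rangle,|2,-2\rangle$ in an 830 nm lattice it is 3.2 mm/s, corresponding to a gradient impulse of about 3.3 G ms/cm along $b_1$. States with $m_F=0$ would need a state-selective force or a prior transfer to a magnetic level.

Since the initial envelopes are arbitrary, the results also apply after a Kapitza–Dirac pulse. For the many-order diffraction patterns of Ref. [10], the weights $\chi(K)$ give the asymmetry measure that resonant mixing leaves intact.

## VI. Conclusion

Time-of-flight from a hexagonal lattice preserves the total population of three classes of Bragg peaks. A relative kick of $\hbar b/3$ preserves them for each component, and with them the nearest-neighbor coherence. Without the kick, the components exchange contrast, by the amount (13) in a shallow lattice.

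The results have three limitations.

- Condition (11) is very conservative and is not met at the parameters of Ref. [9]. There, Theorems 1 and 3(b) apply as stated, but the finite-cloud Theorem 2 rests on the absence of blow-up, which we have not proved.
- Like the simulations of Ref. [9], Eq. (1) omits incoherent scattering into collision halos [15].
- The kick is treated as instantaneous, and the protocol has not been tested numerically or experimentally.

## Appendix A: Conservation laws

For a resonant quadruple let $J=\int a_{\beta K_1}\bar a_{\beta K_2}a_{\alpha K_3}\bar a_{\alpha K_4}$. Equation (5) gives

$$
\frac{d}{dt}\sum F_\alpha(K) N_{\alpha K}=2\sum_{\Omega=0}\gamma_{\alpha\beta}F_\alpha(K_4)\,{\rm Im}\,J .
$$

The resonant set is invariant under two exchanges. Swapping $(\beta,K_1,K_2)$ with $(\alpha,K_3,K_4)$ fixes $J$. Swapping $K_1\leftrightarrow K_2$ and $K_3\leftrightarrow K_4$ conjugates it. Hence

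$$
\frac{d}{dt}\sum F_\alpha(K)N_{\alpha K}=\frac12\sum_{\Omega=0}\gamma_{\alpha\beta}\big[F_\alpha(K_4)-F_\alpha(K_3)+F_\beta(K_2)-F_\beta(K_1)\big]{\rm Im}\,J. \tag{A1}
$$

For the weights defining $P_{\sigma j}$, the bracket vanishes by the two cases after Eq. (8). It also vanishes for atom numbers, momentum and energy. This proves Theorem 1(a) and the sufficiency in (b).

For later use, set $y=x-tk$. Every resonant quadruple satisfies

$$
|y_1|^2+|y_3|^2=|y_2|^2+|y_4|^2 . \tag{A2}
$$

Since $(\partial_t+k\cdot\nabla)y=0$, the same symmetrization shows that $\sum\int|y|^2|a_{\alpha K}|^2$ is conserved.

For necessity, populate only four modes, with phases such that ${\rm Im}\,J\ne0$, and evaluate Eq. (A1) at $t=0$. The modes $K,K'$ of two components show that $F_\alpha-F_\beta$ is constant. The modes $K\pm b_i$, $K\pm b_j$ of one component show that

$$
F(K+b_i)+F(K-b_i)\quad\text{is independent of }i. \tag{A3}
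$$

It remains to show that Eq. (A3) has at most six independent solutions. Call $K$ *cleared* if $F$ vanishes at $K$ and at its six neighbors. By Eq. (A3), $K$ is cleared once $F$ vanishes at $K$, at one opposite pair of neighbors, and at one member of each other pair. Four consecutive neighbors suffice.

Suppose $F$ vanishes at $0$, at four consecutive neighbors of $0$, and at $2b_1$. Then $0$ is cleared, and so is $b_1$. If two adjacent points are cleared, $F$ vanishes at each of their common neighbors and at four consecutive neighbors of it, so that point is cleared too. By induction $F=0$.

Six values therefore determine $F$. The functions $K_x$, $K_y$, $|K|^2$ and the three class indicators are independent solutions, so they span all solutions. ∎

## Appendix B: Bounds on the amplitudes

**Local theory.** Define

$$
\|u\|_{j,Y}=\sum_{\alpha,K}(1+|K|)^j\|u_{\alpha K}\|_Y,\qquad \|u_{\alpha K}\|_\Sigma=\|u_{\alpha K}\|_{H^2}+\big\||y|^2u_{\alpha K}\big\|_{L^2}.
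$$

Let $\mathcal N^0$ be the right side of Eq. (5). Let $\mathcal N^\epsilon$ be the same sum over all quadruples, each multiplied by $e^{-i\Omega t/\epsilon}$. The function

$$
\Psi_\alpha=\sum_Ku_{\alpha K}\,e^{i(k\cdot x-|k|^2t/2)/\epsilon} \tag{B1}
$$

solves Eq. (1) exactly if

$$
i(\partial_t+k\cdot\nabla)u+\tfrac\epsilon2\Delta u=\mathcal N^\epsilon(u),\qquad u(0)=c. \tag{B2}
$$

Every quadruple has $1+|K_4|\le\prod_{l\le3}(1+|K_l|)$ and $y_4=y_1-y_2+y_3$. Together with the Moser product inequality in $H^2$, this gives for both nonlinearities

$$
\begin{aligned}
\|\mathcal N(u)\|_{j,\Sigma}&\le C\|u\|_{j,\infty}^2\|u\|_{j,\Sigma},\\
\|\mathcal N(u)-\mathcal N(a)\|_{j,L^2}&\le C\big(\|u\|_{j,\infty}+\|a\|_{j,\infty}\big)^2\|u-a\|_{j,L^2}.
\end{aligned} \tag{B3}
$$

The linear flows are unitary on $L^2$ and grow at most as $(1+t)^2$ on $\Sigma$, uniformly for $\epsilon\le1$. Since $\Sigma$ is an algebra contained in $L^\infty$, contraction gives unique local solutions of Eqs. (5) and (B2). By Gronwall's inequality they continue, with $\Sigma$-norm at most $Ce^{Ct}$, as long as the corresponding $L^\infty$-norm is bounded.

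**Proof of Theorem 3(a).** We adapt the traveling-Gaussian bound of Illner and Shinbrot [16]. Put $z_{\alpha K}=|a_{\alpha K}|e^{|y|^2}$, and let $m_{\alpha K}(t)$ be its supremum over space and over times up to $t$. Define $A(t)$ and $\eta(t)$ from $m(t)$ in the same way as $A_0$ and $\eta_0$. By Eq. (A2), the contraction argument also works in this weighted norm. Thus $A$ and $\eta$ are continuous, and the solution continues while $A$ is finite.

The terms with $G=0$ form a real potential and do not change $|a_{\alpha K}|$. For the others, Eq. (A2) gives

$$
(\partial_t+k_4\cdot\nabla)z_{\alpha K_4}\le\gamma\sum_{\Omega=0,\,G\ne0}z_{\beta K_1}z_{\beta K_2}z_{\alpha K_3}\,e^{-2|y_2|^2}. \tag{B4}
$$

Along a characteristic, $y_2$ moves with velocity $k_4-k_2=G+(k_3-k_2)$. The two terms are orthogonal, so the speed is at least 1. The time integral of the Gaussian is therefore at most $\sqrt{\pi/2}<2$. All terms with at least two nonzero labels among $K_1,K_2,K_3$ together contribute at most $6\gamma A\eta^2$ to the weighted sum.

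Since $G\ne0$, any remaining term has $K_3=0$ and $K_4=G=:K$, and exactly one of $K_1,K_2$ vanishes. If $K_1=0$, then $\Omega=K\cdot(q_\beta-q_\alpha-K)<0$, because $|q_\beta-q_\alpha|\le2/3$. So $K_2=0$, $K_1=K$ and $K\cdot(q_\beta-q_\alpha)=0$.

For such terms the coordinate $\zeta=(x-tq_\alpha)\cdot K/|K|$ is the same for $\alpha$ and $\beta$. It increases at rate $|K|\ge1$ along the characteristic, and $|y_2|\ge|\zeta|$. Let $Z_{\alpha K}(s)$ be the supremum of $z_{\alpha K}$ restricted to $\zeta\le s$, and let $Z_K=\sum_\alpha Z_{\alpha K}$. Integrating Eq. (B4) gives

$$
Z_K(s)\le\sum_\alpha m^0_{\alpha K}+R_K+\gamma A^2\int_{-\infty}^se^{-2\zeta^2}Z_K(\zeta)\,d\zeta ,\qquad \sum_Kw_KR_K\le6\gamma A\eta^2 .
$$

Gronwall's inequality in $s$, and the absence of such terms for $K_4=0$, yield

$$
\eta\le e^{2\gamma A^2}(\eta_0+6\gamma A\eta^2),\qquad A-\eta\le A_0-\eta_0+6\gamma A\eta^2 .
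$$

Assume $\eta_0>0$, as the other case is trivial. Put $L=e^{8\gamma A_0^2}$ and $\nu=48\gamma A_0\eta_0L^2$, so that Eq. (11) gives $L\nu<1/4$. While $A\le2A_0$ and $\eta\le2L\eta_0$, we obtain

$$
\eta\le L\eta_0(1+\nu)<2L\eta_0,\qquad A\le A_0+(L-1)\eta_0+(L+1)\nu\eta_0<2A_0 .
$$

The last step uses $L-1\le8\gamma A_0^2L$ and $\eta_0\le A_0$. By continuity both bounds hold for all times. ∎

## Appendix C: From the amplitudes to the image

**Early times.** Assume Eq. (9), so that $\|a(t)\|_{2,\Sigma}\le Ce^{Ct}$. With $B=a_{\beta K_1}\bar a_{\beta K_2}a_{\alpha K_3}$, define

$$
r_{\alpha K_4}=\epsilon\sum_{\Omega\ne0}\gamma_{\alpha\beta}\,\Omega^{-1}e^{-i\Omega t/\epsilon}B .
$$

Since $|\Omega|\ge1/6$, we have $\|r\|_{1,\Sigma}\le C\epsilon e^{Ct}$. The difference $W=u-a-r$ obeys

$$
\begin{aligned}
i(\partial_t+k_4\cdot\nabla)W+\tfrac\epsilon2\Delta W={}&\mathcal N^\epsilon(u)-\mathcal N^\epsilon(a)-\tfrac\epsilon2\Delta(a+r)\\
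&-i\epsilon\sum_{\Omega\ne0}\gamma_{\alpha\beta}\Omega^{-1}e^{-i\Omega t/\epsilon}(\partial_t+k_4\cdot\nabla)B .
\end{aligned}
$$

By Eq. (5), differentiating a factor of $B$ produces either a cubic term or $(k_4-k_l)\cdot\nabla a$. The latter costs one derivative and one power of the weight. The last two terms are thus at most $C\epsilon e^{Ct}$ in $\|\cdot\|_{1,L^2}$.

As long as $\|u-a\|_{1,\infty}\le1$, Eq. (B3) and Gronwall's inequality give

$$
\|u-a\|_{1,L^2}\le C\epsilon e^{Ct},\qquad \|u\|_{1,\Sigma}\le Ce^{Ct}. \tag{C1}
$$

The inequality $\|f\|_\infty\le C\|f\|_{L^2}^{1/4}\|f\|_{H^2}^{3/4}$ then gives $\|u-a\|_{1,\infty}\le C\epsilon^{1/4}e^{Ct}$. For small $\epsilon$, Eq. (C1) therefore holds up to

$$
T=\sqrt{300\ln(1/\epsilon)},
$$

and $e^{CT}$ grows more slowly than any power of $1/\epsilon$. If only the absence of blow-up is assumed, the same argument gives Eq. (C1) on each fixed time interval, with constants depending on the interval.

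**A monotone functional.** Equation (1) is defocusing and energy-subcritical. Its solution is global, conserves atom numbers and energy, and keeps a finite second moment. The standard scalar proofs [17] apply unchanged. Write $p=-i\epsilon\nabla$ and $v=x/t$, and set

$$
\rho=\sum_\alpha|\Psi_\alpha|^2,\qquad j={\rm Re}\sum_\alpha\bar\Psi_\alpha p\Psi_\alpha,\qquad \Pi=\tfrac\epsilon2\sum_{\alpha,\beta}\gamma_{\alpha\beta}|\Psi_\alpha|^2|\Psi_\beta|^2\ge0 .
$$

The energy is $E=\frac12\|p\Psi\|^2+\int\Pi$, and the local conservation laws are

$$
\partial_t\rho+\nabla\cdot j=0,\qquad
\partial_tj_l+\partial_m\,{\rm Re}\sum_\alpha\overline{p_l\Psi_\alpha}\,p_m\Psi_\alpha+\partial_l\big(\Pi-\tfrac{\epsilon^2}{4}\Delta\rho\big)=0 .
$$

Let $h$ be smooth and bounded with bounded derivatives. Put $\Phi=|v|^2/2-h(v)$ and $\mathcal L_h=E-\frac{d}{dt}\int t\,\Phi(x/t)\rho$. Completing the square and using the local laws gives

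$$
\mathcal L_h=\tfrac12\|(p-v+\nabla h)\Psi\|^2+\int\big(h-\tfrac12|\nabla h|^2\big)\rho+\int\Pi, \tag{C2}
$$

$$
\dot{\mathcal L}_h=-\frac1t\int\Big[\sum_\alpha\overline{(p-v)\Psi_\alpha}\cdot\Phi''\,(p-v)\Psi_\alpha+\Pi\,\Delta\Phi\Big]+\frac{\epsilon^2}{4t^3}\int\rho\,\Delta^2\Phi . \tag{C3}
$$

For $h=0$ this is the pseudoconformal estimate $\dot{\mathcal L}_0\le-2\mathcal L_0/t$. Equation (C1) bounds $\mathcal L_0(1)$ uniformly in $\epsilon$, so

$$
\|(p-v)\Psi(t)\|\le C/t\qquad(t\ge1). \tag{C4}
$$

For a smooth window $f(v)$, the continuity equation of component $\alpha$ gives

$$
\frac{d}{dt}\int f(v)|\Psi_\alpha|^2=\frac1t\,{\rm Re}\int\bar\Psi_\alpha\,\nabla f\cdot(p-v)\Psi_\alpha . \tag{C5}
$$

All peak velocities lie in $\Gamma=\Lambda/3$. For $S\subset\Gamma$ we take $f=\sum_{k\in S}f_0(v-k)$, where $0\le f_0\le1$, $f_0=1$ for $|v|\le1/16$, and $f_0=0$ for $|v|\ge1/7$.

**Proof of Theorem 2(a).** Fix $T\ge1$. By Eqs. (C4) and (C5), $\int f|\Psi_\alpha|^2$ changes by at most $C/T$ after time $T$. At time $T$, Eq. (C1) and the Riemann–Lebesgue lemma show that it tends to $\sum_K\int f|a_{\alpha K}|^2$ as $\epsilon\to0$.

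The conserved $|y|^2$ moment bounds the weight with $|y|>T/16$ by $C/T^2$. The limit therefore equals $\sum_{k\in S}N_{\alpha K}(T)+O(T^{-2})$. Choosing $f_0$ above and below the sharp window, and using Theorem 1(a), proves the claim. ∎

**Proof of Theorem 2(b).** We use a convex function that is affine near each peak, in the spirit of Graf [18]. Let

$$
h(v)=H({\rm dist}(v,\Gamma)),\qquad H(0)=0,\qquad H'(s)=s\,\psi(s),
$$

where $\psi$ is smooth and nonincreasing, equal to 1 on $[0,1/16]$, and zero beyond $1/8$.

Since $H''\le1$ and $H'/s\le1$, we have $\Phi''\ge0$. Since $(H-H'^2/2)'=H'(1-H'')\ge0$, all terms in Eq. (C2) are nonnegative. On the gap $\mathcal G=\{{\rm dist}(v,\Gamma)\ge1/8\}$, the function $h$ is a positive constant and $\Phi''$ is the identity.

We first bound $\mathcal L_h(T)$ at $T=\sqrt{300\ln(1/\epsilon)}$. On the term $K$ of Eq. (B1), the operator $p-v+\nabla h$ acts as $k-v+\nabla h-i\epsilon\nabla$. The multiplier $k-v+\nabla h$ vanishes for $|y|\le T/16$ and is at most $C(1+|y|)$ elsewhere. By Eq. (9), its product with $a$ has norm at most $Ce^{-T^2/300}=C\epsilon$. By Cauchy–Schwarz and Eq. (C1),

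$$
\|(1+|y|)(u-a)\|_{0,L^2}\le C\|u-a\|_{0,L^2}^{1/2}\|u-a\|_{0,\Sigma}^{1/2}\le C\epsilon^{1/2}e^{CT}.
$$

The gradient term is at most $C\epsilon e^{CT}$. The bounded factor $h-|\nabla h|^2/2$ also vanishes for $|y|\le T/16$, and $\int\Pi\le C\epsilon$ because $\Psi$ is bounded. Thus $\mathcal L_h(T)\le C\epsilon e^{CT}$.

Integrating Eq. (C3) now gives, with $\ell=C\epsilon e^{CT}$,

$$
\sup_{t\ge T}\int_{\mathcal G}\rho\le\ell,\qquad \int_T^\infty\frac{dt}{t}\int_{\mathcal G}|(p-v)\Psi|^2\le\ell . \tag{C6}
$$

Choose $f_0=1$ on $|v|\le1/8$, so that $\nabla f$ is supported in $\mathcal G$. By Cauchy–Schwarz and Eq. (C6), the integral of Eq. (C5) over any part of $[T,1/\epsilon]$ is at most $C\ell\sqrt{\ln(1/\epsilon)}$. By Eq. (C4), later times contribute at most $C\epsilon$. Replacing $f$ by the sharp windows costs at most $\ell$.

At time $T$, Eqs. (9) and (C1) allow us to replace each $u_{\alpha K}$ by $a_{\alpha K}$ restricted to $|y|\le T/16$, with total $L^2$ error $O(\ell)$. These pieces have disjoint supports, so

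$$
\int f|\Psi_\alpha(T)|^2=\sum_{k\in S}N_{\alpha K}(T)+O(\ell).
$$

Finally, only terms with $G\ne0$ change $N_{\alpha K}$, and for them $|y_3|^2+|y_4|^2\ge t^2/2$. Equation (9) therefore gives $\sum|\dot N_{\alpha K}|\le Ce^{-t^2/2}$. The limits $N_{\alpha K}(\infty)$ exist and are reached to within $C\epsilon$ at time $T$.

All bounds are uniform in $S$. Taking $S$ to be the peaks with positive error, and then those with negative error, proves the first estimate in Eq. (10). The second follows from Theorem 1(a). ∎

## Appendix D: Extended and shallow lattices

**Proof of Theorem 3(b).** In the variables $\tau=t/\epsilon$ and $x/\epsilon$, Eq. (1) becomes

$$
i\partial_\tau\psi=-\tfrac12\Delta\psi+\epsilon\,\mathcal N(\psi)
$$

on a fixed two-dimensional torus, with $\mathcal N$ the cubic term of Eq. (1). This problem is globally well posed in $H^1$ [19]. Conservation of atom number and energy bounds $\psi$ in $H^1$, and hence in $L^6$.

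Let $\hat P$ be the Fourier projection that defines $P_{\sigma j}$. Then

$$
\partial_\tau P_{\sigma j}=\epsilon\,Q(\psi),\qquad Q(\psi)=2\,{\rm Im}\langle\hat P\psi,\mathcal N(\psi)\rangle .
$$

Since $\hat P$ is bounded on $L^2$ and $H^1$, Hölder's inequality gives $|Q|\le C\gamma$ and $|Q(\psi)-Q(\psi')|\le C\gamma\|\psi-\psi'\|_{L^2}$ on bounded subsets of $H^1$.

By Eq. (8), $6\Omega$ is an integer. Averaging $Q(e^{is\Delta/2}\psi)$ over $0\le s\le12\pi$ therefore keeps exactly the resonant terms, which cancel by Eq. (A1). Over such an interval, Duhamel's formula gives

$$
\|\psi(\tau+s)-e^{is\Delta/2}\psi(\tau)\|_{L^2}\le C\epsilon\gamma .
$$

Each full interval thus changes $P_{\sigma j}$ by at most $C(\epsilon\gamma)^2$. There are at most $t/(12\pi\epsilon)$ of them, and the last partial interval contributes at most $C\epsilon\gamma$. This is Eq. (12). ∎

**Proof of Theorem 4.** For small $\eta_0$, Appendix B gives Eq. (9) with $\eta\le C\eta_0$. Regard $a_K$ as a two-component spinor. The enumeration after Eq. (B4) shows that

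$$
i\partial_ta_0=Ua_0+X_0,\qquad i(\partial_t+K\cdot\nabla)a_K=(U+\gamma\,a_0a_0^\dagger)a_K+X_K\quad(K\ne0).
$$

Here $U$ is a real scalar, and $\int|X_K|\,dt\le C\eta_0^2e^{-|y|^2}$ along characteristics, including for $K=0$.

With $\xi=(1,1)^T/\sqrt2$, the first equation gives $|a_0a_0^\dagger-n\,\xi\xi^\dagger|\le C\eta_0^2e^{-2|x|^2}$ at all times. Inserting this into the second and applying Duhamel's formula yields, up to a scalar phase,

$$
a_K(t,x+tK)=e^{-i\theta\,\xi\xi^\dagger}d_K\sqrt{n(x)}+O\big(\eta_0^2e^{-|x|^2}\big),\qquad \theta=\gamma\int_0^tn(x+sK)\,ds .
$$

The matrix rotates the pseudospin about its $x$-axis. It fixes $s_0$ and maps $s_z$ to $s_z\cos\theta+s_y\sin\theta$. Integrating over $x$ gives Eq. (13), with $\mathcal C_K+i\mathcal S_K=N^{-1}\int n\,e^{i\theta}$ at $t=\infty$.

Along each line parallel to $K$, this final angle decreases from $\Theta$ to 0, with $d\theta/dl=-\gamma n/|K|$. Hence

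$$
\int n\,e^{i\theta}\,dl=\frac{|K|}{i\gamma}\big(e^{i\Theta}-1\big),
$$

which is Eq. (14). ∎
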